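# Univalent Models of Generalized Algebraic Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define indiscernibility and univalence for the space-valued models of any generalized algebraic theory, allowing function symbols and unbounded dimension, and prove the univalence principle for them. We then characterize the classes of models that have Rezk completions and whose univalent members are closed under finite limits: their set-based members must form a category of fibrant objects, in a slightly weakened sense. For such a class, the univalent models form the ∞-category that the set-based models present. Complete Segal spaces arise in this way, as does every presentable ∞-category. It also follows that duploids have Rezk completions, which unital magmoids turn out to lack. We work in the simplicial model of univalent foundations.

**Keywords:** Univalent Foundations · Generalized Algebraic Theories · Rezk Completion · Model Categories · Duploids

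## 1 Introduction

This paper concerns the models of *generalized algebraic theories* [8]: structures specified by dependent sorts, operations and equations. Categories, bicategories, simplicial sets and strict ω-categories are examples. So are *unital magmoids*, which are categories without the associativity law. Adding polarity shifts and one disjunctive axiom to these gives Munch-Maccagnoni's *duploids* [22, 24].

There are two ways to study such structures up to equivalence. One keeps the sorts as sets and specifies weak equivalences, often as part of a Quillen model structure. The other lets the sorts be spaces and imposes a completeness condition, as Rezk did for Segal spaces [23]. We show that the completeness condition can be read off from the theory, and that the two approaches then agree.

**Univalence.** In univalent foundations the completeness condition is called *univalence*. A category is univalent when identifications of its objects correspond to isomorphisms, and every category has a universal univalent replacement, its *Rezk completion* [2]. For other structures one must first find the right isomorphisms. Szilvasy [24] does this for unital magmoids and duploids, and leaves the Rezk completion of duploids open.

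Ahrens, North, Shulman and Tsementzis [3] derive a notion of isomorphism, called *indiscernibility*, from a signature. They prove the *univalence principle*: equivalences between univalent structures correspond to identifications. Their signatures have finite height and no function symbols. Thus ∞-categories are excluded, and operations must be rewritten as relations. They name both restrictions as limitations of their theory [3, Sec. 1.5].

**Contribution.** We remove both restrictions, for types interpreted as spaces. We define indiscernibility for an arbitrary theory, by means of bisimulations, and prove the univalence principle for it (Theorem 1). We also extend the original definition of [3] to function symbols. That extension satisfies the principle in finite height (Theorem 2), but not in infinite height (Example 2), so a new definition is needed there.

Our main result, Theorem 3, identifies univalence with homotopy theory. For a class of models it shows that two conditions are equivalent:

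- Rezk completions exist, and the univalent members are closed under finite limits.
- The set-based members carry fibrations and weak equivalences whose acyclic fibrations are the maps surjective on every sort.

The univalent members then form the ∞-categorical localization of the set-based ones. Hence a model category whose cofibrations are generated by the sorts presents the ∞-category of univalent fibrant models. For instance, a simplicial space is a complete Segal space exactly when it is univalent and its inner horns have fillers. In finite height, for classes with Rezk completions, our univalence agrees with that of [3] (Theorem 4).

Finally, we return to non-associative structures. The general definition recovers Szilvasy's isomorphisms directly from the algebraic presentation (Theorem 5). Every duploid has a Rezk completion (Theorem 6). Without polarity shifts the universal property can fail (Theorem 7).

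**Related Work.** Our surjective maps are Makkai's *very surjective* maps [21]. Makkai also had the idea of defining identity inside a structure through spans of such maps. Our definition turns this idea into a space, for theories with operations. The corresponding factorization system on the models of a theory is studied by Henry [14] and Frey [12]. Bardomiano Martínez and Henry [5] use it to attach an invariant first-order language to a model category.

Frey also considers space-valued models, and observes that his variations on the theory of categories do not produce univalent ∞-categories [12, Remark 8.1]. Bocquet [6] constructs strict Rezk completions in cubical sets for two theories, those of categories and of models of homotopy type theory. He expects the construction to extend to theories with suitable semi-model structures. Wullaert and van der Weide [25] lift the Rezk completion from categories to structured categories.

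The frames of Section 4.1 follow Dwyer and Kan [11], and our axioms for fibrations follow Brown [7]. Describing a model category by presheaves that invert weak equivalences is a known technique [9, 10]. The comparisons of quasi-categories and their higher analogues with Rezk's spaces are due to Joyal and Tierney [15] and Ara [4]. What we add is one local condition, defined without reference to a model structure, that selects these objects for every theory, together with the converse.

## 2 Homotopy Theory

We argue classically, in the language of ∞-categories [19]. Our results therefore concern the simplicial model of univalent foundations [16]. They are not carried out inside a type theory, and are not formalized.

We write $a=b$ for the space of paths from $a$ to $b$. A map of spaces is *surjective* if it is so on components, and an *embedding* if it is an inclusion of components. A space is *discrete* if it is equivalent to a set. Diagrams, limits and fibres are homotopy coherent unless called strict. Classifying spaces of large ∞-categories are formed in a larger universe. We use the following standard facts.

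**(H1)** Adjoint functors induce homotopy equivalences of classifying spaces.

**(H2)** Let $I$ be a set of maps between compact objects of a presentable ∞-category. Every map factors as a transfinite composite of pushouts of maps in $I$, followed by a map against which every lifting problem from $I$ has a solution. Maps of the first kind lift against maps of the second [20, Sec. 1.4]. The set $I$ also generates an orthogonal factorization system [19, Prop. 5.5.5.7].

**(H3)** For a simplicial object $A_\bullet$, write $L_n\to A_n\to M_n$ for the latching and matching maps. Write $A^S$ for the limit weighted by a finite simplicial set $S$, so that $M_n=A^{\partial\Delta^n}$. Extending $A_\bullet$ to degree $n$ amounts to factoring $L_n\to M_n$ [19, Sec. A.2.9]. For $n\ge1$, the map $A_0\to L_n$ is a finite composite of pushouts of the maps $L_k\to A_k$ with $0<k<n$. For $S\subseteq S'$, the map $A^{S'}\to A^S$ is a finite composite of pullbacks of maps $A_k\to M_k$, one for each new nondegenerate simplex.

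**(H4)** Let $S_\bullet$ be a simplicial object in spaces over $S$ whose matching maps, formed over $S$, are surjective. Then $\operatorname{colim}S_\bullet\simeq S$ [19, Thm. 6.5.3.12].

**(H5)** Between Kan complexes, strict pullbacks along Kan fibrations are homotopy pullbacks. Strict limits of continuous well-ordered towers of Kan fibrations are homotopy limits.

## 3 Theories

In this section we recall theories and their models, and define univalence for them. We then extend the definition of [3] to operations, and show where it stops working.

### 3.1 Definitions and Properties

**Definition 1.** A *theory* is a small category $\mathcal C$ of *contexts*, with an initial object $0$ and a set of maps $i_K\colon\partial K\to K$ called *sorts*. Sorts must have pushouts along all maps, and every context must be obtained from $0$ by finitely many such pushouts.

**Definition 2** ([12]). A *model* is a functor $X\colon\mathcal C^{\mathrm{op}}\to\mathbf{Spaces}$ that sends $0$ to a point and pushouts of sorts to pullbacks. For $\beta\in X(\partial K)$, we write $X_K(\beta)$ for the fibre of $X(K)\to X(\partial K)$ over $\beta$, and call its points *cells*. A map of models $f\colon X\to Y$ has components
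$$f_\beta\colon X_K(\beta)\to Y_K(f\beta).$$

Models form a presentable ∞-category $\mathbf{Mod}$, closed under limits and filtered colimits of presheaves. By the Yoneda lemma, contexts are compact objects of $\mathbf{Mod}$, and pushouts of sorts remain pushouts there. By induction on contexts, $f$ is an equivalence if and only if every $f_\beta$ is. The *discrete* models, those with values in sets, form an ordinary category.

*Example 1.*

1. Take a generalized algebraic theory without equations between sorts, and let $\mathcal C$ be the opposite of its syntactic category. A sort symbol gives $i_K$, where $\partial K$ lists its arguments and $K$ adds a variable of that sort. The discrete models are the usual ones [12, Sec. 2].
2. A FOLDS signature [21] is an inverse category $\mathcal L$ with finite fan-outs. Take the finite set-valued diagrams on $\mathcal L$ as contexts, and the boundary inclusions of representables as sorts. The models are the diagrams of spaces on $\mathcal L$.
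3. Take the finite simplicial sets as contexts, with sorts $\partial\Delta^n\to\Delta^n$. The models are the simplicial spaces.

In the last two cases, induction on dimension and on the number of cells shows that a model is the right Kan extension of its restriction to the representables.

**Definition 3.** A map $f$ is a *cover* if every $f_\beta$ is surjective, and a *split cover* if every $f_\beta$ has a section. A map is *cellular* if it is a transfinite composite of pushouts of sorts in $\mathbf{Mod}$. A model $B$ is a *cell complex* if $0\to B$ is cellular.

For categories, presented with a sort for equality of arrows, the covers are the fully faithful functors that are surjective on objects.

**Lemma 1.**

1. *Covers are closed under composition and pullback, and lift against cellular maps. In particular they are surjective at every context.*
2. *Every map factors as a cellular map followed by a cover.*
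3. *If $f$ and $gf$ are covers, so is $g$.*
4. *Cell complexes are discrete.*

*Proof.* Covers are the maps with the right lifting property against sorts, so (1) and (2) follow from (H2). For (3), lift the given boundary along $f$ using (1), lift the given cell along $gf$, and apply $f$.

For (4), call a model *flat* if it is a filtered colimit of contexts (cf. [12]). Flat models are discrete, and are closed under filtered colimits [19, Sec. 5.3.5]. If $B=\operatorname{colim}_j\Gamma_j$ is flat, a map $\partial K\to B$ factors through some $\Gamma_{j_0}$. Then $B\amalg_{\partial K}K$ is the filtered colimit of the contexts $\Gamma_j\amalg_{\partial K}K$ over $j_0\to j$, so it is flat. By transfinite induction every cell complex is flat. ∎

Consequently, attaching cells to a cell complex gives the same result in $\mathbf{Mod}$ as among discrete models.

**Definition 4.** A class $\mathcal X$ of models is *invariant* if, for every cover $X\to Y$, we have $X\in\mathcal X$ exactly when $Y\in\mathcal X$. A model $Z$ is *$\mathcal X$-local* if $\operatorname{Map}(-,Z)$ inverts every cover between members of $\mathcal X$.

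Invariant classes account for axioms that are not equations. For example, let $B\to B'$ be a cellular map of cell complexes. By Lemma 1(1), the models $X$ for which every map $B\to X$ extends to $B'$ form an invariant class. Every model is covered by a cell complex, so an invariant class is determined by its discrete members.

**Lemma 2.** *Let $\mathcal X$ be invariant. If $\operatorname{Map}(-,Z)$ inverts the covers between cell complexes in $\mathcal X$, then $Z$ is $\mathcal X$-local.*

*Proof.* First let $B_0\to X$ be a cover of a member by a cell complex. Extend $B_0$ to a simplicial object over $X$ by factoring each $L_n\to M_n$ as a cellular map followed by a cover. By (H3), each $B_n$ is a cell complex, and the maps $B_n\to X$ and all face maps are covers. So $\operatorname{Map}(-,Z)$ inverts all face maps, and hence all degeneracies.

By (H4), applied at each context, $X=\operatorname{colim}B_\bullet$. Since $\Delta$ is weakly contractible,
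$$\operatorname{Map}(X,Z)\simeq\lim_n\operatorname{Map}(B_n,Z)\simeq\operatorname{Map}(B_0,Z).$$
For a general cover $X\to Y$ of members, apply this to $B_0\to X$ and to $B_0\to Y$. ∎

### 3.2 Univalence

**Internal Univalence.** Two cells should be indiscernible when they are related by a self-equivalence of the model that also relates everything to itself. We make this precise with spans of covers.

**Definition 5.** A *bisimulation* on $X$ is a commutative square
$$\begin{array}{ccc}A&\xrightarrow{\ \ s\ \ }&R\\ {\scriptstyle g}\big\downarrow&&\big\downarrow{\scriptstyle(p,q)}\\ X&\xrightarrow{\ \Delta_X\ }&X\times X\end{array}$$
in which $g$, $p$ and $q$ are covers. We regard it as a morphism $s\to\Delta_X$ in the arrow ∞-category of $\mathbf{Mod}$. Bisimulations span a full subcategory $\operatorname{Bis}(X)$ of the slice over $\Delta_X$. The *trivial* bisimulation has $s,g,p,q$ all equal to $\mathrm{id}_X$.

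A boundary $\beta$ together with two cells $a,b\in X_K(\beta)$ is the same thing as a morphism $i_K\to\Delta_X$ of arrows.

**Definition 6.** The space $a\asymp b$ of *indiscernibilities* is the classifying space of the ∞-category of factorizations $i_K\to s\to\Delta_X$ of this morphism through bisimulations. Equivalently, it is the fibre over $(\beta,a,b)$ of
$$\operatorname*{colim}_{s\in\operatorname{Bis}(X)}\operatorname{Map}(i_K,s)\longrightarrow\operatorname{Map}(i_K,\Delta_X).$$
The factorizations through the trivial bisimulation form the space $a=b$. The model $X$ is *univalent* if the resulting map $(a=b)\to(a\asymp b)$ is an equivalence for all $K,\beta,a,b$.

If $\operatorname{Bis}(X)$ has a terminal object, then $a\asymp b$ is just the space of factorizations through that object. In particular, $X$ is univalent whenever the trivial bisimulation is terminal. This is so for the terminal model.

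**Lemma 3.** *A cover $f\colon X\to Y$ induces equivalences $(a\asymp b)\simeq(fa\asymp fb)$, compatible with the maps from $a=b$ and $fa=fb$.*

*Proof.* Composition with $\Delta_X\to\Delta_Y$ carries bisimulations on $X$ to bisimulations on $Y$. Pullback along it sends a bisimulation $A\to R$ on $Y$ to
$$A\times_YX\longrightarrow R\times_{Y\times Y}(X\times X).$$
The three structure maps of this arrow are composites of pullbacks of covers, so it is a bisimulation on $X$. Composition and pullback give an adjunction between the two ∞-categories of factorizations, and (H1) applies.

For compatibility, note that $f$ defines a morphism in $\operatorname{Bis}(Y)$ from the image of the trivial bisimulation on $X$ to the trivial one on $Y$. ∎

**Lemma 4.** *An $\mathcal X$-local member $Z$ of an invariant class $\mathcal X$ is univalent.*

*Proof.* Let $s\colon A\to R$ be a bisimulation on $Z$. Then $A,R\in\mathcal X$, and $\operatorname{Map}(-,Z)$ inverts $p$ and $g=ps$. So it inverts $s$. Morphisms from $s$ to the trivial bisimulation form a fibre of
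$$\operatorname{Map}(R,Z)\longrightarrow\operatorname{Map}(A,Z)\times_{\operatorname{Map}(A,Z)^2}\operatorname{Map}(R,Z)^2 .$$
This map is an equivalence, because both sides project by equivalences to $\operatorname{Map}(A,Z)$. Thus the trivial bisimulation is terminal. ∎

**External Univalence.** Call $f\colon X\to Y$ *essentially surjective on all sorts* if, for every $\beta$ and every $c\in Y_K(f\beta)$, there is an $a\in X_K(\beta)$ with $fa\asymp c$ inhabited. No choice of such cells is required.

**Theorem 1** (Univalence principle). *For any theory, a cover between univalent models is an equivalence. For univalent $X$ and $Y$, the space $X=Y$ is therefore equivalent to the space of maps $X\to Y$ that are essentially surjective on all sorts.*

*Proof.* Let $f$ be such a cover. By Lemma 3 and univalence, each map $(a=b)\to(fa=fb)$ is an equivalence. So every $f_\beta$ is a surjective embedding, and $f$ is an equivalence. When $Y$ is univalent, a map into $Y$ is essentially surjective on all sorts exactly when it is a cover. ∎

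### 3.3 Univalence by Ranks

Now assign to each sort a *rank* in $\mathbb N$, such as its depth of dependency. The theory has *finite height* if the ranks are bounded. A map $f$ is *cartesian above $n$* if $f_\beta$ is an equivalence at every sort of rank greater than $n$. By (H2), these maps form the right class of an orthogonal factorization system.

Fix a sort $K$ of rank $n$ and a boundary $\beta\in X(\partial K)$. Let $X[x]=X\amalg_{\partial K}K$ be the result of freely adding a cell $x$ with that boundary. Given $f\colon X\to Y$, a cell $c\in Y_K(f\beta)$ is an extension of $f$ to $X[x]\to Y$. Factor this extension, and let $\partial^f(c)$ be the middle object. We obtain a map $\partial^f$ from $Y_K(f\beta)$ to the space of models under $X[x]$.

For $f=\mathrm{id}_X$ we write $\partial$ for this map and $\partial_aX$ for its value at $a$. By uniqueness of factorizations,
$$\partial\simeq\partial^f\circ f_\beta\qquad\text{whenever $f$ is cartesian above $n$.}\tag{1}$$

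**Definition 7.** A *rankwise indiscernibility* from $a$ to $b$ is an equivalence $\partial_aX\simeq\partial_bX$ under $X[x]$. A model is *rankwise univalent* if these correspond to paths $a=b$. That is, $\partial$ must be an embedding for every $K$ and $\beta$.

*Remark 1.* For a FOLDS signature this is the definition of [3]. Colimits are then pointwise, so $X[x]$ is $X$ with one new point. By induction on rank, a map that is an equivalence in ranks at most $n$ is left orthogonal to the maps cartesian above $n$. Hence $\partial_aX$ agrees with $X[x]$ in ranks at most $n$, and its higher sorts are those of $X$ with $a$ substituted for $x$. This is the structure called $\partial_a$ in [3]. An equivalence under $X[x]$ is one that restricts to the identity in ranks at most $n$ and on $X$, as required there. The description also shows that $\partial_aX\to X$ is a cover.

The next theorem extends [3, Thm. 17.6], for FOLDS signatures, to theories with arbitrary operations.

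**Theorem 2.** *In a theory of finite height, every split cover $f\colon X\to Y$ with $X$ rankwise univalent is an equivalence.*

*Proof.* We use downward induction on rank. Suppose $f$ is cartesian above $n$, which is vacuous for large $n$. Let $K$ have rank $n$, and let $\sigma$ be a section of $f_\beta$. By (1),
$$\partial\,\sigma f_\beta\simeq\partial^ff_\beta\,\sigma f_\beta\simeq\partial^ff_\beta\simeq\partial .$$
As $\partial$ is an embedding, $\sigma f_\beta\simeq\mathrm{id}$. So $f_\beta$ is an equivalence. ∎

*Example 2.* Finite height cannot be dropped. Take the FOLDS signature with sorts $K_0,K_1,\dots$, where $K_{n+1}$ depends on one cell of $K_n$. Its discrete models are forests. A rankwise indiscernibility between siblings is an isomorphism between the subtrees they span.

Let $X$ be the tree with a root of type $u$, in which a node of type $u$ has one child of each type $u,v$, and a node of type $v$ has one child, of type $u$. Distinct siblings have different numbers of children. So their subtrees are not isomorphic, and no subtree has a nontrivial automorphism. Thus $X$ is rankwise univalent, as is the terminal model, which is a single infinite branch. The map $X\to1$ is a split cover but not an equivalence.

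By Lemma 3, all siblings in $X$ are indiscernible in the sense of Definition 6, so $X$ is not univalent. This is the familiar difference between Scott's and Aczel's notions of extensionality for non-well-founded sets [1, 13].

## 4 Univalent Models from Fibrations

We now relate univalence to the homotopy theory of discrete models. Section 4.1 constructs univalent models from fibrations, and Section 4.2 proves the main theorem. We apply it to model categories in Section 4.3 and to rankwise univalence in Section 4.4.

Throughout, $\mathcal X$ is an invariant class, $\mathcal F$ is the category of its discrete members, and $\mathcal U$ is the ∞-category of its univalent members.

**Definition 8.** A *Rezk completion* of $X\in\mathcal X$ is a cover $\eta\colon X\to\widehat X$ with $\widehat X\in\mathcal U$, such that $\operatorname{Map}(\widehat X,Z)\to\operatorname{Map}(X,Z)$ is an equivalence for all $Z\in\mathcal U$.

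**Lemma 5.** *Suppose every member of $\mathcal X$ has a Rezk completion. Then every cover $X\to Z$ with $Z\in\mathcal U$ is a Rezk completion, and $X\mapsto\widehat X$ inverts covers.*

*Proof.* The induced map $\widehat X\to Z$ is a cover by Lemma 1(3), and so an equivalence by Theorem 1. For a cover $X\to Y$, apply this to $X\to Y\to\widehat Y$. ∎

**Definition 9.** A *fibration structure* on $\mathcal X$ consists of two classes of maps in $\mathcal F$, the *weak equivalences* and the *fibrations*, such that:

1. Weak equivalences satisfy two-out-of-three, and fibrations compose.
2. The terminal model lies in $\mathcal F$, and every map from an object of $\mathcal F$ to it is a fibration. The pullback in $\mathbf{Mod}$ of a fibration along a map of $\mathcal F$ lies in $\mathcal F$ and is a fibration.
3. The maps of $\mathcal F$ that belong to both classes are exactly the covers.
4. Every map of $\mathcal F$ whose domain is a cell complex factors as a weak equivalence followed by a fibration.

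These are Brown's axioms [7], with the acyclic fibrations prescribed and with factorizations required only for maps out of cell complexes.

### 4.1 Construction

Fix a fibration structure. Call a cellular map between cell complexes *anodyne* if it has the left lifting property against fibrations. Its domain and codomain need not lie in $\mathcal F$.

**Lemma 6.** *Let $A\to L\to B$ be cellular maps between cell complexes, with $A,B\in\mathcal F$. If $A\to L$ is anodyne and $A\to B$ is a weak equivalence, then $L\to B$ is anodyne. In particular, cellular weak equivalences between cell complexes in $\mathcal F$ are anodyne.*

*Proof.* After pulling back, it suffices to take a fibration $Y\to B$ and a map $L\to Y$ over $B$, and to extend the latter to a section. Factor $A\to Y$ as a weak equivalence $A\to Q$ followed by a fibration $Q\to Y$. Since $A\to L$ is anodyne, $L\to Y$ lifts to $L\to Q$.

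The fibration $Q\to B$ is a weak equivalence by two-out-of-three, so it is a cover. As $L\to B$ is cellular, $L\to Q$ extends to a section $B\to Q$. Compose with $Q\to Y$. For the last claim take $L=A$. ∎

**Frames.** We resolve a cell complex by iterated path objects.

**Lemma 7.** *For every cell complex $A\in\mathcal F$ there is a simplicial object $A_\bullet$ of cell complexes in $\mathcal F$, with $A_0=A$, such that:*

1. *each degeneracy $A\to A_n$ is a weak equivalence;*
2. *each $A_n\to M_n$ is a fibration;*
3. *each $A_n\to A^{\Lambda^n_k}$ with $n\ge1$ is a cover.*

*Proof.* We build $A_n$ by induction, arranging also that $L_n\to A_n$ is anodyne for $n\ge1$. By (H3), $A\to L_n$ is anodyne and $M_n\in\mathcal F$. Factor $A\to M_n$ as a weak equivalence $A\to P$ followed by a fibration. Then $L_n\to M_n$ lifts to a map $L_n\to P$ under $A$.

Factor this lift as a cellular map $L_n\to A_n$ followed by a cover $A_n\to P$. Then $A_n$ is a cell complex in $\mathcal F$, and (1) and (2) hold. By Lemma 6, $L_n\to A_n$ is anodyne.

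For (3), the map $A_n\to A^{\Lambda^n_k}$ is a fibration by (H3). The horn $\Lambda^n_k$ is built from its vertex $k$ by filling horns of dimension less than $n$. So evaluation at that vertex, $A^{\Lambda^n_k}\to A$, is a cover by induction. The composite $A\to A_n\to A^{\Lambda^n_k}\to A$ is the identity. Hence $A_n\to A^{\Lambda^n_k}$ is also a weak equivalence, and so a cover. ∎

**Realization.** Let $\widehat A$ be the colimit of $A_\bullet$ in presheaves of spaces on $\mathcal C$. For a cell complex $B$, let $H(B)$ be the simplicial set $\operatorname{Hom}(B,A_\bullet)$. Thus $\widehat A(\Gamma)\simeq H(\Gamma)$ for every context $\Gamma$.

**Lemma 8.**

1. *$\widehat A$ is a model, and $\operatorname{Map}(B,\widehat A)\simeq H(B)$ naturally in the cell complex $B$.*
2. *The maps $A\to\widehat A$ and $A_1\to A\times_{\widehat A}A$ are covers.*
3. *$\operatorname{Map}(-,\widehat A)$ inverts anodyne maps, and weak equivalences between cell complexes in $\mathcal F$.*

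*Consequently $\widehat A$ is an $\mathcal X$-local member of $\mathcal X$, and is univalent.*

*Proof.* Let $B\to B'$ be a cellular map of cell complexes. By Lemma 7(3), $H(B')\to H(B)$ is a Kan fibration. In particular all the $H(B)$ are Kan complexes. If $B\to B'$ is anodyne, then $H(B')\to H(B)$ is a trivial fibration by Lemma 7(2).

(1) The functor $H$ sends cell attachments to strict pullbacks, and transfinite composites to strict limits. These are homotopy limits by (H5), so $\widehat A$ is a model. The canonical map $H(B)\to\operatorname{Map}(B,\widehat A)$ is an equivalence on contexts. By induction on cells it is an equivalence on all cell complexes.

(2) For $\beta\in A(\partial K)$, the space $\widehat A_K(\beta)$ is the strict fibre of $H(K)\to H(\partial K)$ over $\beta$. Its vertices are the elements of $A_K(\beta)$, and each component contains a vertex. So $A\to\widehat A$ is a cover.

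A boundary in $A_1$ is an edge $e$ of $H(\partial K)$. A cell of $A\times_{\widehat A}A$ over it consists of vertices $a_0,a_1$ of $H(K)$ over the ends of $e$, and a point in the homotopy fibre over $(a_0,a_1,e)$ of
$$H(K)^{\Delta^1}\longrightarrow H(K)^{\partial\Delta^1}\times_{H(\partial K)^{\partial\Delta^1}}H(\partial K)^{\Delta^1}.$$
This map is a Kan fibration. So each component of that fibre contains an edge of $H(K)$ from $a_0$ to $a_1$ lying over $e$, which is a cell of $A_1$.

(3) Anodyne maps were treated above. Given a weak equivalence $f\colon B\to B'$, factor $(f,\mathrm{id})\colon B\amalg B'\to B'$ as a cellular map followed by a cover $B''\to B'$. Both $B\to B''$ and $B'\to B''$ are cellular weak equivalences, so are anodyne by Lemma 6. By two-out-of-three, $H$ inverts $B''\to B'$, and then $f$.

Finally, $\widehat A\in\mathcal X$ by (2). It is $\mathcal X$-local by (3) and Lemma 2, and univalent by Lemma 4. ∎

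### 4.2 The Structure Theorem

**Theorem 3.** *Let $\mathcal X$ be an invariant class of models of any theory. The following are equivalent:*

1. *$\mathcal X$ admits a fibration structure.*
2. *Every member of $\mathcal X$ has a Rezk completion, and $\mathcal U$ is closed under finite limits in $\mathbf{Mod}$.*

*When they hold, $\mathcal U$ consists of the $\mathcal X$-local members. For the weak equivalences $W$ of any fibration structure, Rezk completion induces equivalences of ∞-categories*
$$\mathcal F[\mathrm{covers}^{-1}]\simeq\mathcal F[W^{-1}]\simeq\mathcal U .$$

*Proof.* **(1) implies (2).** Given $X\in\mathcal X$, choose a cover $A\to X$ by a cell complex. Since $\widehat A$ is $\mathcal X$-local, $A\to\widehat A$ extends to a map $\eta\colon X\to\widehat A$. This is a cover by Lemma 1(3).

If $X$ is univalent, then $\eta$ is an equivalence by Theorem 1, so $X$ is $\mathcal X$-local. With Lemma 4, this shows that $\mathcal U$ consists of the $\mathcal X$-local members. It follows that $\eta$ is a Rezk completion for every $X$.

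Limits of $\mathcal X$-local models are $\mathcal X$-local, and the terminal model lies in $\mathcal X$. It remains to show that the pullback of a diagram $Y\to Z\leftarrow Y'$ in $\mathcal U$ lies in $\mathcal X$. Choose covers $A\to Z$, $B\to Y$ and $B'\to Y'$ by cell complexes, so that $Z\simeq\widehat A$. Lift the diagram to $B\to A\leftarrow B'$. By Lemma 8(2) we have covers
$$B\times_AA_1\times_AB'\longrightarrow B\times_ZB'\longrightarrow Y\times_ZY'.$$
The first object is a pullback of the fibration $A_1\to A\times A$ along $B\times B'\to A\times A$. So it lies in $\mathcal F$, and $Y\times_ZY'\in\mathcal X$.

**(2) implies (1).** Let the weak equivalences be the maps of $\mathcal F$ inverted by completion. Call $Y\to Z$ a fibration if
$$Y\longrightarrow\widehat Y\times_{\widehat Z}Z$$
is a cover. Two-out-of-three is clear. Fibrations compose because covers are closed under pullback and composition. The terminal model lies in $\mathcal U$, and $Y\to1$ is a fibration because $\eta$ is a cover.

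Let $Y\to Z$ be a fibration and $Z'\to Z$ a map of $\mathcal F$. Put $Y'=Y\times_ZZ'$ and $P=\widehat Y\times_{\widehat Z}\widehat{Z'}$, so that $P\in\mathcal U$. We have covers
$$Y'\longrightarrow\widehat Y\times_{\widehat Z}Z'\simeq P\times_{\widehat{Z'}}Z'\longrightarrow P.$$
So $Y'\in\mathcal F$, and $P$ is its completion by Lemma 5. The first cover then says that $Y'\to Z'$ is a fibration.

A weak equivalence $Y\to Z$ has $\widehat Y\times_{\widehat Z}Z\simeq Z$, so it is a fibration exactly when it is a cover. Covers are weak equivalences by Lemma 5. This proves axiom 3.

For axiom 4, let $A\to Z$ be a map of $\mathcal F$ with $A$ a cell complex. Factor $A\to\widehat A\times_{\widehat Z}Z$ as a cellular map $A\to B$ followed by a cover. Then $B$ is discrete by Lemma 1(4), and it covers $\widehat A$. So $B\in\mathcal F$ and $\widehat B\simeq\widehat A$. Thus $A\to B$ is a weak equivalence and $B\to Z$ is a fibration.

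**The localization.** We first show that a functor on $\mathcal F$ that inverts covers inverts each weak equivalence $f\colon A\to B$. Precomposing with a cover, we may assume $A$ is a cell complex. Factor $(\mathrm{id},f)\colon A\to A\times B$ as a weak equivalence $A\to P$ followed by a fibration. Both $P\to A$ and $P\to B$ are covers, and $A\to P$ is a section of the first. So $f$ is inverted. This gives the first equivalence, and shows that completion induces a functor $\mathcal F[W^{-1}]\to\mathcal U$.

This functor is essentially surjective, since every $Z\in\mathcal U$ is covered by a cell complex. Let $\mathcal F_c\subseteq\mathcal F$ consist of the cell complexes. The ordinary small object argument covers each object of $\mathcal F$ functorially by one of $\mathcal F_c$. Hence $\mathcal F_c[W^{-1}]\simeq\mathcal F[W^{-1}]$.

Fix $A\in\mathcal F_c$. By the universal property of localization, $\operatorname{Map}_{\mathcal F_c[W^{-1}]}(-,A)$ is the reflection of $\operatorname{Hom}(-,A)$ into the presheaves on $\mathcal F_c$ that invert $W$. The presheaf $H=\operatorname{colim}_n\operatorname{Hom}(-,A_n)$ inverts $W$, by Lemma 8. The map $\operatorname{Hom}(-,A)\to H$ is a colimit of maps represented by the weak equivalences $A\to A_n$. So $H$ is also that reflection. Finally,
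$$H(B)\simeq\operatorname{Map}(B,\widehat A)\simeq\operatorname{Map}(\widehat B,\widehat A),$$
compatibly with the maps from $\operatorname{Hom}(B,A)$. The functor is therefore fully faithful. ∎

*Remark 2.* Under these conditions Lemma 3 computes indiscernibility in every member: $(a\asymp b)\simeq(\eta a=\eta b)$. Also, $A,B\in\mathcal F$ have equivalent completions exactly when they are equivalent in Makkai's sense, that is, joined by a span of covers in $\mathcal F$. One direction is Lemma 5. For the other, cover $A\times_{\widehat A}B$ by a cell complex.

### 4.3 Model Categories

Suppose the discrete models carry a Quillen model structure, with functorial factorizations, whose cofibrations are generated by the sorts. Call a cellular weak equivalence between cell complexes a *generating extension*. Call a model $X$ *fibrant* if maps into $X$ extend along every generating extension. The fibrant models form an invariant class.

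**Corollary 1.** *Every fibrant model has a Rezk completion. The univalent fibrant models form the underlying ∞-category of the model category. They are exactly the models $X$ for which $\operatorname{Map}(-,X)$ inverts all weak equivalences between cell complexes.*

*Proof.* Keep the given weak equivalences. As fibrations, take the maps of $\mathcal F$ with the right lifting property against generating extensions. Axioms 1, 2 and 4 are immediate. The covers between discrete models are the trivial fibrations of the model structure, so they belong to both classes.

Conversely, let $Y\to Z$ belong to both classes, and consider a lifting problem from $i_K$. Factor $\partial K\to Y$ as a cellular map followed by a cover $B\to Y$. Factor $B\amalg_{\partial K}K\to Z$ in the same way, through a cover $B'\to Z$. By two-out-of-three, $B\to B'$ is a generating extension. Lifting it against $Y\to Z$ solves the problem. So axiom 3 holds and Theorem 3 applies.

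Fibrant replacement takes values in $\mathcal F$, so $\mathcal F[W^{-1}]$ is the underlying ∞-category of the model category.

A univalent fibrant model is of the form $\widehat A$, and generating extensions are anodyne. So it inverts them. By the factorization used for Lemma 8(3), it inverts all weak equivalences between cell complexes. Conversely, a model that inverts these is fibrant, and is univalent by Lemmas 2 and 4. ∎

In the next statement univalence refers to the theory of Example 1(3). The condition is the same in both parts, and fillers are only asked to exist.

**Corollary 2.** *A simplicial space is a complete Segal space if and only if it is univalent and every inner horn in it has a filler. It is constant if and only if it is univalent and every horn in it has a filler.*

*Proof.* Apply Corollary 1 to Joyal's model structure. Being fibrant and having inner horn fillers are invariant conditions with the same discrete members, so they coincide. Complete Segal spaces invert all Joyal equivalences, because the levelwise discrete embedding is left Quillen for the Joyal and Rezk model structures [15]. Conversely, the spine inclusions and the map from the nerve of the free isomorphism to the point are Joyal equivalences. Inverting these characterizes complete Segal spaces [23].

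For the second claim use the Kan–Quillen model structure. A simplicial space inverts all weak homotopy equivalences exactly when it is constant. ∎

Corollary 1 applies in the same way to $n$-quasi-categories [4], bicategories [17] and strict ω-categories [18]. It also applies in the following generality.

**Corollary 3.** *Every presentable ∞-category is equivalent to the ∞-category of univalent members of an invariant class of models of some theory.*

*Proof.* It is the underlying ∞-category of a left Bousfield localization of the projective model structure on simplicial presheaves over a small category $\mathcal D$, by [19, Prop. A.3.7.6] and [10]. The cofibrations are generated by the maps $\partial\Delta^n\times\mathcal D(-,d)\to\Delta^n\times\mathcal D(-,d)$. Take these as sorts, and their finite cell complexes as contexts. As in Example 1, the discrete models are the simplicial presheaves. Apply Corollary 1. ∎

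### 4.4 Comparison with Ranks

**Theorem 4.** *Let the theory have finite height, and suppose every member of $\mathcal X$ has a Rezk completion. Let $X\in\mathcal X$ be such that every map $\partial_aX\to X$ is a cover, as is automatic for FOLDS signatures. Then $X$ is univalent if and only if it is rankwise univalent.*

*Proof.* By Theorem 1, $X$ is univalent exactly when $\eta\colon X\to\widehat X$ is an equivalence. Fix a sort $K$ of rank $n$ and a boundary $\beta$, and suppose $\eta$ is cartesian above $n$.

We claim that $\partial^\eta$ is an embedding. Every point of its domain has the form $\eta a$, and $\partial^\eta(\eta a)\simeq\partial_aX$ by (1). By uniqueness of factorizations, the fibre of $\partial^\eta$ over $\partial_aX$ is the space of maps $\partial_aX\to\widehat X$ under $X$ that are cartesian above $n$. This is a nonempty union of components of the space of all maps under $X$. The latter is contractible by Lemma 5, since $X\to\partial_aX$ is a section of a cover. This proves the claim.

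By (1), $\partial$ is now an embedding exactly when $\eta_\beta$ is. As $\eta_\beta$ is surjective, this happens exactly when it is an equivalence. So if $\eta$ is an equivalence, $X$ is rankwise univalent. The converse follows by downward induction on $n$. ∎

## 5 Duploids

In this section we apply the theory to non-associative structures. We compute their indiscernibilities in Section 5.2, and settle the existence of Rezk completions in Section 5.3.

### 5.1 Definitions and Properties

We recall the terminology of [22, 24], writing $f;g$ for composition in diagrammatic order. A triple $(f,g,h)$ *associates* if $(f;g);h=f;(g;h)$. An arrow is *thunkable*, *intermediate* or *linear* if every triple associates in which it stands first, second or third, respectively. Each of these classes forms a category. An *lti-isomorphism* is an invertible arrow that has all three properties, as does its inverse.

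An object is *negative* if all arrows into it are thunkable, or equivalently all arrows out of it are intermediate. It is *positive* if all arrows out of it are linear, or equivalently all arrows into it are intermediate.

**Definition 10.** The theory $\mathsf{Mag}$ has sorts for objects, arrows and equalities of parallel arrows. It has identities, composition and the unit laws. The equality sort has a reflexivity operation, and axioms saying that its elements are unique and force the two arrows to be equal.

The theory $\mathsf{Shift}$ adds, for each object $a$:

- a negative object ${\Uparrow}a$, and a linear arrow $\mathsf{force}_a\colon{\Uparrow}a\to a$ with a linear and thunkable inverse $\mathsf{delay}_a$;
- a positive object ${\Downarrow}a$, and a thunkable arrow $\mathsf{wrap}_a\colon a\to{\Downarrow}a$ with a linear and thunkable inverse $\mathsf{unwrap}_a$.

All these requirements are equations. A (single-sorted) *duploid* is a model of $\mathsf{Shift}$ in which every object is negative or positive.

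The equality sort is the fold map from the context of two parallel arrows to the context of one arrow. It is an epimorphism, so its pushout along itself is trivial. Hence in every model the hom-spaces are sets, and the equality sort is their equality. The objects may form any space. The covers are the maps that are fully faithful and surjective on objects. They preserve and reflect all the properties just defined, so duploids form an invariant class.

Every unital magmoid in the simplicial model, with or without shifts, underlies a model. Represent its objects by a Kan complex and its hom-sets by a covering space. The equations then hold strictly and every sort is interpreted by a Kan fibration, so evaluation at contexts gives a model by (H5).

The following extends the test for thunkability in [22, Prop. 13] to objects of no particular polarity. Put $u_b=\mathsf{wrap}_b;\mathsf{delay}_{{\Downarrow}b}\colon b\to{\Uparrow}{\Downarrow}b$.

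**Lemma 9.** *In a model of $\mathsf{Shift}$, an arrow $f\colon a\to b$ is*

1. *intermediate if and only if $(\mathsf{force}_a,\,f,\,\mathsf{wrap}_b)$ associates;*
2. *thunkable if and only if $(f,\,u_b,\,\mathsf{wrap}_{{\Uparrow}{\Downarrow}b})$ associates.*

*Linearity has a dual test. Hence all maps of models preserve lti-isomorphisms, and fully faithful maps reflect them.*

*Proof.* Suppose $(f,g,h)$ associates, $t$ is thunkable and $l$ is linear. Then $(t;f,\ g,\ h;l)$ associates, since its two bracketings equal $(t;((f;g);h));l$ and $(t;(f;(g;h)));l$.

Every arrow $k$ into $a$ equals $(k;\mathsf{delay}_a);\mathsf{force}_a$, and the first factor is thunkable because ${\Uparrow}a$ is negative. Dually, every arrow out of $b$ is $\mathsf{wrap}_b$ followed by a linear arrow. This proves (1).

For (2), the same observation shows that the test implies that $(f,u_b,h)$ associates for every $h$. Any $g\colon b\to c$ equals $u_b;k$ for the linear arrow $k=\mathsf{force}_{{\Downarrow}b};(\mathsf{unwrap}_b;g)$. The arrows $u_b$ and $f;u_b$ are thunkable, as their target is negative. So for every $h$ out of $c$,
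$$(f;g);h=((f;u_b);k);h=(f;u_b);(k;h)=f;(u_b;(k;h))=f;(g;h).$$
The converses are immediate. ∎

### 5.2 Univalence

For a discrete model $D$ of either theory, define $D^I$ as follows. Its objects are the lti-isomorphisms $e\colon a\to a'$. An arrow from $e$ to $e'\colon b\to b'$ is a pair $(f\colon a\to b,\ f'\colon a'\to b')$ with $f;e'=e;f'$.

**Lemma 10.** *$D^I$ is a model, and $D\to D^I\to D\times D$ is a bisimulation on $D$.*

*Proof.* Arrows compose componentwise. Indeed, for $(g,g')\colon e'\to e''$ we have
$$(f;g);e''=f;(e';g')=(e;f');g'=e;(f';g'),$$
using in turn that $e''$ is linear, $e'$ intermediate and $e$ thunkable. Composition with an lti-isomorphism on either side is a bijection, so both projections are fully faithful. They are clearly surjective on objects.

For $\mathsf{Shift}$, put ${\Uparrow}e=\mathsf{force}_a;e;\mathsf{delay}_{a'}$, computed in the category of linear arrows. This is a linear isomorphism between negative objects, hence an lti-isomorphism. Computing in the same category shows that the pairs of $\mathsf{force}$ arrows and of $\mathsf{delay}$ arrows are arrows of $D^I$. The positive shift is dual, and the equations hold componentwise. ∎

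**Theorem 5.** *For objects $a,b$ of a model $X$ of $\mathsf{Mag}$ or $\mathsf{Shift}$, the space $a\asymp b$ is the set of lti-isomorphisms from $a$ to $b$. The model is univalent if and only if the canonical map from $a=b$ to this set is always an equivalence, that is, if and only if it is univalent in the sense of [24].*

*Proof.* Take a bisimulation as in Definition 5, and an object $r$ of $R$. Choose an object $\alpha$ of $A$ and an identification $g\alpha=pr$, along which we transport silently. Let $\theta\colon s\alpha\to r$ be the arrow with $p\theta=\mathrm{id}$. Since $p$ and $q$ are covers,
$$\varphi_r:=q\theta\colon pr\to qr$$
is an lti-isomorphism.

Let $f\colon r\to r'$ be an arrow, and make choices $\alpha',\theta'$ for $r'$. Let $t\colon\alpha\to\alpha'$ be the arrow with $gt=pf$. Then $\theta;f=st;\theta'$, because $p$ is faithful. Applying $q$ gives
$$\varphi_r;qf=pf;\varphi_{r'}.\tag{2}$$
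Taking $f=\mathrm{id}$ shows that $\varphi_r$ is independent of the choices. Also $\varphi_{s\alpha}=\mathrm{id}$. Conversely, this condition and (2), applied to $\theta$, determine $\varphi$. In the presence of shifts, (2) applied to $\mathsf{force}_r$ gives $\varphi_{{\Uparrow}r}={\Uparrow}\varphi_r$, and dually for ${\Downarrow}$.

By its uniqueness, $\varphi$ is compatible with morphisms of bisimulations and with covers of $X$. As lti-isomorphisms form sets, no further coherence is needed. So $\varphi$ defines a map from $a\asymp b$ to the lti-isomorphisms, natural in covers, which extends the canonical map from $a=b$.

If $X$ is discrete, the properties above say that $\varphi$ is the unique morphism from the given bisimulation to that of Lemma 10. The latter is thus terminal, and our map is an equivalence. Terminality also shows that indiscernibility is equality on the other two sorts. The general case follows from Lemma 3, by covering $X$ with a discrete model. ∎

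### 5.3 Rezk Completions

**Theorem 6.** *The class of all models of $\mathsf{Shift}$ has a fibration structure. Consequently every duploid $D$ has a cover $D\to\widehat D$ to a univalent duploid, through which every shift-preserving map from $D$ to a univalent duploid factors uniquely.*

*Proof.* Call a map of discrete models a weak equivalence if it is fully faithful and surjective on objects up to lti-isomorphism. Call $F$ a fibration if every lti-isomorphism out of $Fa$ is the image of one out of $a$.

By Lemma 9, lti-isomorphisms are preserved by all maps and reflected by fully faithful ones. Composition with them is bijective on hom-sets. So two-out-of-three follows as it does for categories. Fibrations compose, and maps to the terminal model are fibrations. By Lemma 9, lti-isomorphisms are defined by equations, so they are computed componentwise in pullbacks. Hence fibrations are stable under pullback.

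A weak equivalence that is a fibration is surjective on objects, so is a cover. Conversely a cover belongs to both classes.

Factor $F\colon A\to B$ as $A\to A\times_BB^I\to B$. The first map is a section of the projection to $A$, which is a cover by Lemma 10. So it is a weak equivalence. For the second, take an object $(a,\ e\colon Fa\to b)$ and an lti-isomorphism $e'\colon b\to b'$. The pair $(\mathrm{id}_a,e')$ defines an arrow $(a,e)\to(a,\ e;e')$ over $e'$. It is an lti-isomorphism, because the projection to $A$ sends it to an identity. So the second map is a fibration.

Theorem 3 now gives Rezk completions for all models of $\mathsf{Shift}$. Duploids form an invariant class, so the completion of a duploid is a duploid. ∎

**Theorem 7.** *The category $J$ with two uniquely isomorphic objects has no Rezk completion among models of $\mathsf{Mag}$. Hence the class of all unital magmoids has no fibration structure.*

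*Proof.* The map $J\to1$ is a cover. So a completion of $J$ would cover $1$ by Lemma 1(3), and be terminal by Theorem 1. It suffices to find a nonconstant map from $J$ to a discrete univalent model.

Let $N$ have objects $a,b$ and non-identity arrows $f\colon a\to b$, $g\colon b\to a$ and $e\colon b\to b$. Put $g;f=\mathrm{id}_b$ and $e;e=e$. All other composites are forced by the unit laws or lie in singleton hom-sets. The objects $a$ and $b$ have different numbers of endomorphisms, so they are not lti-isomorphic. The arrow $e$ is not invertible. Thus $N$ is univalent by Theorem 5. But $f$ and $g$ are mutually inverse, and define a nonconstant map $J\to N$. ∎

## 6 Conclusions and Future Work

We have defined univalence for the models of every generalized algebraic theory, and proved the univalence principle without restrictions on height or operations. We have characterized the classes that have Rezk completions with univalent members closed under finite limits. For those classes, univalent models and set-based models up to weak equivalence form the same ∞-category. Duploids have such completions because polarity shifts make their isomorphisms equationally definable, whereas general unital magmoids do not.

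Our proofs use the axiom of choice and the fact that every space is covered by a set. We do not know how much carries over to other ∞-toposes, or to two-level type theory, in which the results of [3] are proved. We have also compared the two notions of univalence only under the hypotheses of Theorem 4, and do not claim that they agree for every signature of finite height. Finally, the 2-categorical structure theorem for duploids proposed in [24] is not treated here. Theorem 3 suggests approaching it by comparing the set-based homotopy theories of duploids and of adjunctions.
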